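\documentclass{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Nef}{\mathrm{Nef}}
\newcommand{\gon}{\mathrm{gon}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\taut}{\mathrm{taut}}
\newcommand{\bgamma}{\overline{\gamma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

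\begin{document}

\title{Nef cones of Quot schemes over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a very general curve of genus $g \ge 2$. We compute the nef cone of the Quot scheme of length $d$ quotients of $\cO_C^{\oplus n}$ for $n \ge d \ge \gon(C)$, answering a question of Gangopadhyay and Sebastian. We also compute it for every $n \ge 2$ when $d \ge 4g$, and show that our description requires a bound which grows linearly with $g$.

For an arbitrary vector bundle $E$ of rank at least two, we determine the nef cone of the Quot scheme of torsion quotients once the length exceeds an explicit bound. It has three generators, which depend on $E$ only through its Harder--Narasimhan polygon and one Segre invariant. There are corresponding results for quotients of positive rank of split bundles. Over an arbitrary curve, the same statements describe the nef classes in the span of the tautological divisors.
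\end{abstract}

\maketitle

\section{Introduction}

This article determines the nef cones of a large class of Quot schemes over curves of genus at least two.

Let $C$ be a smooth complex projective curve of genus $g \ge 2$. The symmetric product $C_d$ carries two standard divisor classes: the class $x$ of the divisors through a fixed point, and the pullback $\theta$ of a theta divisor. If $C$ is very general and $d \ge \gon(C)$, then by \cite[Proposition 2.4]{Pac} we have
\[ \Nef(C_d) \ = \ \R_{\ge 0} \, \theta + \R_{\ge 0} \, L , \quad \hbox{where } L := gd \, x - \theta . \]

Now $C_d$ parametrises the subsheaves of $\cO_C$ of degree $-d$. More generally, given a vector bundle $E \to C$ of rank $r$, let $Q = Q_{n,-d}(E)$ be the Quot scheme of subsheaves of $E$ of rank $n$ and degree $-d$. If $n = r$ then $Q$ is the smooth variety of elementary transformations of $E$ of a given length. If $n < r$ and $E$ is trivial, then $Q$ compactifies a space of maps from $C$ to a Grassmannian.

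Over $\PP^1$, the nef cone of $Q$ was found by Str{\o}mme \cite[Theorem 6.2]{Str} for trivial $E$. The problem in higher genus was taken up by Gangopadhyay and Sebastian \cite{GS21}, for $E$ trivial and $n = r$. They solved it for elliptic curves. For very general $C$, they solved it for $d = 2$ in terms of $\Nef(C_2)$, and for $n \ge d = 3$ when $g \le 4$. For $n \ge d \ge \gon(C)$ they proved
\begin{equation} \Nef(Q) \ \subseteq \ \R_{\ge 0} \, \theta + \R_{\ge 0} \, L + \R_{\ge 0} \left( \cO_Q(1) + \frac{d+g-1}{gd} \, L \right) , \label{GSbound} \end{equation}
where $\cO_Q(1)$ is the determinant of the tautological bundle. They left open whether this is an equality \cite[{\S} 1]{GS21}.

Later work has concerned the fibres of the determinant map $Q \to \Pic^{-d}(C)$ for $d \gg 0$. Their nef cones are computed in \cite{GS26} for trivial $E$, and Gangopadhyay and Ito \cite{GI} use stable pairs to study the birational geometry of $Q$ over $\Pic^{-d}(C)$ for arbitrary $E$. The cones in question are two-dimensional, as $\theta$ vanishes on the fibres. To find $\Nef(Q)$ itself, one must also control the curves along which the determinant varies. That is our task here.\\
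\par
The article is organised as follows. In {\S} \ref{first} we define three classes $\theta$, $L$ and $N$ on $Q$. We construct test curves which show that any nef combination of these has nonnegative coefficients. In {\S} \ref{families} we prove two inequalities for one-parameter families of subsheaves of $E$. The first shows that $L$ is nef, and that it has a gap: it is small on a curve only if the torsion of the quotients is concentrated at one moving point. The second comes from Bogomolov's inequality.

In {\S} \ref{large} we combine these to prove that $N$ is nef in large degree. Bogomolov's inequality gives this up to a bounded error, and the gap absorbs the error except on the concentrated families, which we estimate directly. The outcome is Theorem \ref{main}. It gives the nef cone, above an explicit bound on the degree, for torsion quotients of any bundle $E$ over a very general curve. It also applies for $n < r$ when $E$ is a direct sum of line bundles. We deduce a sharp ampleness criterion for determinants of tautological bundles in terms of a Segre invariant of $E$.

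In {\S} \ref{trivial} we specialise to trivial $E$. Theorem \ref{GSanswer} shows that (\ref{GSbound}) is an equality. Theorem \ref{uniform} computes the cone for $d \ge 4g$, whatever the ranks. Thus for each genus only finitely many pairs $(n,d)$ with $d \ge \gon(C)$ are left untreated. Example \ref{failure} shows that for some of them the answer is different.

\subsection*{Further questions}

Besides the pairs just mentioned, we do not determine the cone for $d < \gon(C)$, where one meets the problem of computing $\Nef(C_d)$. For $n < r$ we need $E$ to have a rank $n$ subbundle lying on its Harder--Narasimhan polygon, so quotients of positive rank of a stable bundle are not covered. We also do not know whether $N$ is numerically equivalent to a semiample class.

\section{Tautological classes and test curves} \label{first}

After fixing notation for divisors on a product of curves and for invariants of $E$, we define the three classes and bound the nef cone from the outside. Throughout, $B$ denotes a smooth connected projective curve, and $E_B$ is the pullback of $E$ to $C \times B$.

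\subsection{Divisors on a product of curves}

Let $f$ and $f'$ be the numerical classes of $\{ \mathrm{pt} \} \times B$ and $C \times \{ \mathrm{pt} \}$. Each real numerical class on $C \times B$ is uniquely of the form $Z = af + xf' + \gamma$, where $\gamma$ is orthogonal to $f$ and $f'$. By the Hodge index theorem, $\langle \gamma , \gamma' \rangle := - \frac{1}{2} \gamma \cdot \gamma'$ is a Euclidean inner product on such classes. We have
\begin{equation} Z \cdot Z' \ = \ ax' + a'x - 2 \langle \gamma , \gamma' \rangle . \label{inters} \end{equation}
A line bundle of class $Z$ induces a map $B \to \Pic^a(C)$, and the pullback of a theta divisor has degree $\| \gamma \|^2$. To see this, twist so that $a = g-1$ and apply Grothendieck--Riemann--Roch.

The graph $\Gamma$ of a map $B \to C$ of degree $b \ge 0$ has class $f + bf' + \gamma$ and self-intersection $-(2g-2)b$. Two distinct graphs intersect nonnegatively. Thus (\ref{inters}) gives
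\begin{equation} \| \gamma \|^2 = gb , \quad \hbox{and} \quad \| \gamma - \gamma' \|^2 \ \ge \ (g-1)(b + b') \ \hbox{ if } \Gamma \ne \Gamma' . \label{graphs} \end{equation}

For a coherent sheaf $\cG$ on $C \times B$, we write $x(\cG)$ and $\gamma(\cG)$ for the components $x$ and $\gamma$ of $-c_1(\cG)$, and we set $\eta(\cG) := - \ch_2(\cG)$. These are additive in exact sequences.

\subsection{Invariants of a vector bundle}

Let $\mu_1 \ge \cdots \ge \mu_r$ be the Harder--Narasimhan slopes of $E$, each repeated according to the rank of its graded piece. Set $P(i) := \mu_1 + \cdots + \mu_i$. We will use two standard facts.

\begin{lemma} \label{HN} Let $E$ be as above.
\begin{enumerate}
\item[(a)] A subsheaf of $E$ of rank $i$ and degree $P(i)$ has slopes $\mu_1 , \ldots , \mu_i$.
\item[(b)] If $\varphi \colon B \to C$ has degree $b \ge 0$, then each rank $i$ subsheaf of $\varphi^* E$ has degree at most $bP(i)$.
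\end{enumerate} \end{lemma}

\begin{proof} By functoriality of the Harder--Narasimhan filtration, the $j$th slope of a subsheaf is at most $\mu_j$. This gives (a). Part (b) is clear if $b = 0$. Otherwise it holds because finite pullback preserves semistability in characteristic zero. \end{proof}

\begin{definition} An integer $n$ with $2 \le n \le r$ is \textsl{admissible} for $E$ if there is a subbundle $E' \subseteq E$ of rank $n$ and degree $P(n)$. \end{definition}

The value $n = r$ is always admissible. If $E$ is a direct sum of line bundles, then all $n$ are admissible. \textbf{From now on, we fix an admissible $n$ and a subbundle $E'$ as above.} Let $s$ be the largest degree of a rank $n-1$ subbundle of $E$. Up to normalisation, this is the Segre invariant $s_{n-1}(E)$. We set
\[ D := d + P(n) , \qquad \sigma := P(n-1) - s , \qquad v := \sum_{i=1}^n \left( \mu_i - \frac{P(n)}{n} \right)^2 . \]
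Then $\sigma \ge 0$, and $D$ is an integer, which we assume to be positive. If $n = r$ then $D$ is the length of the quotients. Note that
\begin{equation} \mu_n + d + s \ = \ D - \sigma . \label{Dsigma} \end{equation}
Lastly, for $\lambda \in \R^n$ we define
\[ W(\lambda) \ := \ \sum_{i=1}^n \left( (g-1) \lambda_i^2 + \mu_i \lambda_i \right) , \]
and we write $W_{\min}$ for the minimum of $W(\lambda)$ over all $\lambda \in \Z_{\ge 0}^n$ with $\sum \lambda_i = D$.

\subsection{Tautological classes}

Let $\cF$ be the universal subsheaf on $C \times Q$, which is locally free, and let $\pi \colon C \times Q \to Q$ be the projection. Let $\theta$ be the pullback of a theta divisor by $\det \colon Q \to \Pic^{-d}(C)$, and set
\[ x \ := \ - c_1 \left( \cF|_{\{ \mathrm{pt} \} \times Q} \right) \quad \hbox{and} \quad \eta \ := \ (g-1) x - c_1 ( \det R\pi_* \cF ) . \]
If $n = r$, then $x$ and $\theta$ are pulled back from $C_D$, and $\eta = \cO_Q(1) + (g-1)x$.

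Given a map $B \to Q$, we again write $\cF \subset E_B$ for the induced family, and we use the same letter for a class on $Q$ and its degree on $B$. By Grothendieck--Riemann--Roch,
\[ x = x(\cF) , \qquad \theta = \| \gamma(\cF) \|^2 , \qquad \eta = \eta(\cF) . \]
In testing nefness, we are free to replace $B$ by a finite cover.

Let $N^1_\taut(Q) \subseteq N^1(Q)_\R$ be the span of $x$, $\theta$ and $\eta$, and let $\Nef_\taut(Q)$ be the cone of nef classes in this subspace.

\begin{remark} \label{whole} Suppose that the Jacobian of $C$ has Picard number one, as it does for very general $C$. Then $\Nef_\taut(Q)$ is the whole nef cone in the following cases.
\begin{enumerate}
\item[(a)] $n = r$. Here $N^1(Q)_\R = N^1(C_D)_\R \oplus \R \cdot \cO_Q(1)$ by \cite[{\S} 3]{GS21}.
\item[(b)] $r - n \ge 2$ (or $r - n \ge 3$ if $g = 2$), and $d \gg 0$. Here $\Pic(Q) \cong \Pic ( \Pic^0(C) ) \times \Z^2$ by \cite{GS24}, so $N^1(Q)_\R$ has dimension three. The classes $x$, $\theta$ and $\eta$ are independent by Proposition \ref{curves} below.
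\end{enumerate} \end{remark}

\begin{definition} We define classes $L$ and $N$ in $N^1_\taut(Q)$ by
\begin{equation} L \ := \ gD \, x - \theta \quad \hbox{and} \quad N \ := \ \eta - \frac{W_{\min}}{gD^2} \, \theta + \frac{d+s}{gD} \, L . \label{DefN} \end{equation}
Equivalently, $N = \eta + (d+s) x - c \, \theta$, where $c := \left( W_{\min} + (d+s)D \right) / gD^2$. \end{definition}

\subsection{Test curves}

\begin{proposition} \label{curves} Suppose either that $D \ge 2g + \sigma$, or that $E$ is trivial and $d \ge \gon(C)$. Then there are maps $B \to Q$ for which $(x, \theta, \eta)$ takes the following values.
\begin{enumerate}
\item[(a)] $(0, 0, 1)$.
\item[(b)] $(1, 0, -d-s)$.
\item[(c)] $b \cdot ( D , \, gD^2 , \, W_{\min} + \varepsilon )$, where $b > 0$ and $\varepsilon \ge 0$ is arbitrarily small.
\end{enumerate} \end{proposition}

\begin{proof} (a) Take a subsheaf $F_0 \subseteq E'$ of colength $D - 1$ and a point $p \in C$. A pencil of one-dimensional quotients of $F_0|_p$ gives a family $\cF \subset (F_0)_{\PP^1}$ with quotient $\cO_{\{p\} \times \PP^1}(1)$. This has the stated invariants.

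(b) Let $F_1 \subset E$ be a subbundle of rank $n-1$ and degree $s$. We claim that $E/F_1$ has an invertible subsheaf $M$ of degree $\gon(C) - d - s$. If $E$ is trivial and $d \ge \gon(C)$, this is clear. Otherwise, the image of $E'$ in $E/F_1$ is nonzero and has slope at least $\mu_n$. By Riemann--Roch, it has invertible subsheaves of all degrees up to $\mu_n - g$. As $\gon(C) \le g$, the claim follows from (\ref{Dsigma}).

A pencil of degree $\gon(C)$ now gives a family of subsheaves $M' \boxtimes \cO_{\PP^1}(-1)$ of $M$, where $\deg M' = -d-s$. Its preimage in $E_{\PP^1}$ is the required family.

(c) Choose $\lambda$ attaining $W_{\min}$. By rearranging, we may assume that $\lambda_1 \le \cdots \le \lambda_n$. Let $E_\alpha$ be the terms of the Harder--Narasimhan filtration of $E'$, and let $G_\alpha := E_\alpha / E_{\alpha - 1}$ have rank $r_\alpha$. By minimality, the $r_\alpha$ entries of $\lambda$ belonging to $G_\alpha$ differ by at most one. Say $k_\alpha$ of them equal $q_\alpha + 1$ and the others equal $q_\alpha$, where $0 \le k_\alpha < r_\alpha$.

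Suppose $k_\alpha > 0$, and let $U$ be the universal quotient on the Grassmann bundle of rank $k_\alpha$ quotients of $G_\alpha$. As $G_\alpha$ is semistable, the class $c_1(U) - t \cdot [ \mathrm{fibre} ]$ is nef if and only if $t \le k_\alpha \mu(G_\alpha)$; see \cite{BP}. Take curves on which it is negative for a slightly larger $t$, and pass to a common cover. We obtain $\varphi \colon B \to C$ of degree $b > 0$ and quotient bundles $\varphi^* G_\alpha \to U_\alpha$ of rank $k_\alpha$ such that
\[ \varepsilon \ := \ \sum_\alpha \left( \frac{\deg U_\alpha}{b} - k_\alpha \mu(G_\alpha) \right) \]
is nonnegative and as small as we wish.

Let $\Gamma$ be the graph of $\varphi$, and view $U_\alpha$ as a sheaf on $\Gamma$. Let $\cE_\alpha$ be the kernel of $(E_\alpha)_B \to U_\alpha$, and set $\cF := \sum_\alpha \cE_\alpha ( -q_\alpha \Gamma ) \subset E'_B$. Let $z$ be a local equation of $\Gamma$, and $\phi_1 , \ldots , \phi_n$ a local frame of $E'_B$ adapted to the $E_\alpha$ and $U_\alpha$. As $\lambda$ is nondecreasing, $\cF$ has the frame $z^{\lambda_1} \phi_1 , \ldots , z^{\lambda_n} \phi_n$. Hence $\cF$ defines a map $B \to Q$, with $x = Db$ and $\theta = gD^2 b$ by (\ref{graphs}). Moreover, $\cF$ is filtered by the kernels of the surjections $(G_\alpha)_B (-q_\alpha \Gamma) \to U_\alpha (-q_\alpha \Gamma)$. Therefore
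\[ \eta \ = \ \sum_\alpha \Big( b r_\alpha \left( (g-1) q_\alpha^2 + \mu(G_\alpha) q_\alpha \right) + b k_\alpha (g-1)(2 q_\alpha + 1) + \deg U_\alpha \Big) , \]
which equals $b ( W(\lambda) + \varepsilon )$. \end{proof}

\begin{corollary} \label{reduction} In the situation of Proposition \ref{curves}, suppose that $L$ and $N$ are nef. Then
\begin{equation} \Nef_\taut(Q) \ = \ \R_{\ge 0} \, \theta + \R_{\ge 0} \, L + \R_{\ge 0} \, N . \label{cone} \end{equation}
A combination of $\theta$, $L$ and $N$ is ample if and only if all three coefficients are positive. \end{corollary}

\begin{proof} On the test curves, $(\theta, L, N)$ takes the values $(0,0,1)$ and $(0, gD, 0)$ and $b \cdot (gD^2, 0, \varepsilon)$. Thus a nef combination has nonnegative coefficients. As $\theta$ is nef, we obtain (\ref{cone}). By Grothendieck's embedding, $\eta + kx$ is ample for $k \gg 0$. So $N^1_\taut(Q)$ contains an ample class, and its ample classes form the interior of $\Nef_\taut(Q)$. \end{proof}

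\section{Two inequalities for families of subsheaves} \label{families}

In this section we bound $\theta$ from above and $\eta$ from below along an arbitrary curve in $Q$.

\subsection{Variation of the determinant}

The following is a form of the Castelnuovo--Severi inequality, together with a description of the cases close to equality.

\begin{lemma} \label{gap} \quad
\begin{enumerate}
\item[(a)] Let $\cG \subseteq E_B$ be a subsheaf of rank $i$, and write $P(i) f - c_1(\cG) = af + xf' + \gamma$. Then $a \ge 0$ and $x \ge 0$ and $\| \gamma \|^2 \le gax$. In particular, $L$ is nef.
\item[(b)] Let $B \to Q$ be a map for which $L < (g-1) x$, and let $\overline{\cF}$ be the saturation of $\cF$ in $E_B$. After a finite base change, $\det \cF \to \det \overline{\cF}$ has divisor $D \Gamma$ for a single graph $\Gamma$, and $c_1 ( \overline{\cF} ) = P(n) f - x_0 f'$ for some $x_0 \ge 0$.
\end{enumerate} \end{lemma}

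\begin{proof} (a) The saturation $\overline{\cG}$ is locally free, and is a subbundle of $E_B$ away from finitely many points. So it remains a subsheaf after pulling back to the normalisation of any irreducible curve in $C \times B$. By Lemma \ref{HN} (b), the class $P(i) f - c_1( \overline{\cG} )$ is therefore nef. The difference $c_1 ( \overline{\cG} ) - c_1 ( \cG )$ is the class of an effective divisor. After a finite base change, which multiplies $x$ and $\| \gamma \|^2$ by the same factor, its components are graphs and fibres of class $f'$. Thus
\[ Z \ := \ af + xf' + \gamma \ = \ Z_0 + \sum_j k_j \Gamma_j , \]
where $Z_0$ is nef, the $k_j$ are positive integers, and the $\Gamma_j$ are distinct graphs of maps of degrees $b_j \ge 0$. Intersecting with $f'$ and $f$, we find $a \ge \sum k_j$ and $x \ge \sum k_j b_j$.

Let $k$ be the largest $k_j$, or zero if there is none. In the expansion of $Z^2$, only the terms $\Gamma_j^2$ can be negative. Hence
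\begin{multline} gax - \| \gamma \|^2 \ = \ \tfrac{1}{2} Z^2 + (g-1) ax \ \ge \\ (g-1) \Big( ax - \sum_j k_j^2 b_j \Big) \ \ge \ (g-1)(a-k) x \ \ge \ 0 . \label{gapineq} \end{multline}
If $\cG = \cF$ comes from a map $B \to Q$, then $a = D$ and the left side is $L$.

(b) As $D$ and $k$ are integers, (\ref{gapineq}) forces $k = D$. So there is just one graph, and $Z_0 \cdot f' = 0$. Since $Z_0^2 \ge 0$, it follows from (\ref{inters}) that $Z_0 = x_0 f'$, where $x_0 \ge 0$. Finally, $\cF \to E_B$ is injective on each fibre $C \times \{ \mathrm{pt} \}$, so the divisor of $\det \cF \to \det \overline{\cF}$ contains no such fibre. \end{proof}

\subsection{Bogomolov's inequality}

Let $\cF \subseteq E_B$ be any subsheaf of rank $n$. The Harder--Narasimhan filtration on the generic fibre of $C \times B \to B$ extends to a filtration
\begin{equation} 0 = \cF_0 \subset \cF_1 \subset \cdots \subset \cF_l = \cF \label{relHN} \end{equation}
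with torsion free quotients $\cG_\alpha$. Write $r_\alpha$ for the rank of $\cG_\alpha$, and $\nu^{(\alpha)}$ for its slope on a general fibre. We denote by $\nu_1 \ge \cdots \ge \nu_n$ the same slopes repeated with multiplicities $r_\alpha$.

\begin{lemma} \label{Bog} With this notation,
\[ \eta(\cF) \ \ge \ \sum_{\alpha = 1}^l \frac{\| \gamma(\cG_\alpha) \|^2}{r_\alpha} + \sum_{\alpha = 1}^{l-1} \left( \nu^{(\alpha)} - \nu^{(\alpha+1)} \right) x ( \cF_\alpha ) + \nu_n \, x(\cF) . \]
In particular, $\eta(\cF) \ge \nu_n \, x(\cF)$. \end{lemma}

\begin{proof} We use Bogomolov's theorem in the following form \cite[{\S} 7.3]{HL}: if a torsion free sheaf $\cG$ of rank $\rho$ on a smooth projective surface satisfies $2 \rho \, \ch_2(\cG) > c_1(\cG)^2$, then it has a subsheaf $\cG'$ of some rank $\rho'$ such that $\xi := c_1(\cG')/\rho' - c_1(\cG)/\rho$ lies in the open positive cone. On $C \times B$ this implies $\xi \cdot f' > 0$. As $\cG_\alpha$ is semistable on a general fibre, we conclude that
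\[ \eta ( \cG_\alpha ) \ \ge \ - \frac{c_1(\cG_\alpha)^2}{2 r_\alpha} \ = \ \frac{\| \gamma(\cG_\alpha) \|^2}{r_\alpha} + \nu^{(\alpha)} x ( \cG_\alpha ) . \]
Summation by parts gives the first statement. The second follows since $x(\cF_\alpha) \ge 0$ by Lemma \ref{gap} (a). \end{proof}

\begin{corollary} \label{thetazero} Suppose $D \ge 2 \sigma$. For any map $B \to Q$ we have $\nu_n + d + s \ge 0$. If $\theta = 0$ on $B$, then $N \ge 0$ on $B$. \end{corollary}

\begin{proof} If $r_l = 1$, then $\cF_{l-1}$ restricts on a general fibre to a subsheaf of $E$ of rank $n-1$ and degree $-d - \nu_n$, so $-d - \nu_n \le s$. If $r_l \ge 2$, then $-d - 2 \nu_n = \nu_1 + \cdots + \nu_{n-2} \le P(n-2)$, and so
\[ \nu_n + d + s \ \ge \ \frac{d - P(n-2)}{2} + s \ = \ \frac{D}{2} - \sigma + \frac{\mu_{n-1} - \mu_n}{2} \ \ge \ 0 . \]
If $\theta = 0$, then $N = \eta + (d+s) x \ge ( \nu_n + d + s ) x \ge 0$ by Lemma \ref{Bog}. \end{proof}

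\section{The nef cone in large degree} \label{large}

We now prove the result for arbitrary bundles, and give two applications.

\subsection{Nefness of \texorpdfstring{$N$}{N}}

\begin{theorem} \label{main} Let $C$ be any curve of genus $g \ge 2$. Let $E \to C$ be a vector bundle for which $n$ is admissible, and suppose that
\[ D \ \ge \ ng + 2 \sigma + 2v . \]
Then $\Nef_\taut(Q)$ is generated by $\theta$, $L$ and $N$. In the cases of Remark \ref{whole}, these classes generate $\Nef(Q)$. \end{theorem}

\begin{proof} By Corollary \ref{reduction} and Lemma \ref{gap} (a), it suffices to show that $N \ge 0$ for every map $B \to Q$. By Corollary \ref{thetazero}, we may assume that $\theta > 0$. Define a real number $b > 0$ by $\theta = gD^2 b$. Then (\ref{DefN}) reads
\begin{equation} x \ = \ Db + \frac{L}{gD} \quad \hbox{and} \quad N \ = \ \eta - b W_{\min} + (d+s) \frac{L}{gD} . \label{normalised} \end{equation}

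\smallskip
\noindent \textit{Case 1: $L \ge (g-1)x$.} Consider the filtration (\ref{relHN}), and write $\gamma = \gamma(\cF)$. For each of the $r_\alpha$ indices $i$ belonging to $\cG_\alpha$, set
\[ e_i \ := \ \mu_i - \nu_i \quad \hbox{and} \quad t_i \ := \ \frac{D \, \langle \gamma(\cG_\alpha) , \gamma \rangle}{r_\alpha \, \theta} . \]
Then $\sum e_i = \sum t_i = D$. Let $a_\alpha$ and $y_\alpha$ be the sums of the $e_i$ and of the $t_i$ respectively over $i \le \mathrm{rk} \, \cF_\alpha$. The Cauchy--Schwarz inequality and Lemma \ref{gap} (a) give
\[ \| \gamma(\cG_\alpha) \|^2 \ \ge \ gb \, r_\alpha^2 t_i^2 \quad \hbox{and} \quad gb \, y_\alpha^2 \ \le \ \| \gamma ( \cF_\alpha ) \|^2 \ \le \ g \, a_\alpha \, x ( \cF_\alpha ) . \]
The second of these implies $x ( \cF_\alpha ) \ge b ( 2 y_\alpha - a_\alpha )$. (If $a_\alpha = 0$ then $y_\alpha = 0$, and this says $x(\cF_\alpha) \ge 0$.) For $\alpha = l$ we have $x = b ( 2 y_l - a_l ) + L/gD$. Substituting in Lemma \ref{Bog} and summing by parts, we obtain
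\[ \eta \ \ge \ b \sum_{i=1}^n \left( g t_i^2 + \nu_i ( 2 t_i - e_i ) \right) + \nu_n \frac{L}{gD} . \]
Set $u_i := t_i - e_i$. As $\nu_i = \mu_i - e_i$, the sum equals $W(t) + \sum ( u_i^2 + \mu_i u_i )$. So by (\ref{normalised}),
\begin{equation} \frac{N}{b} \ \ge \ W(t) - W_{\min} + \sum_{i=1}^n ( u_i^2 + \mu_i u_i ) + ( \nu_n + d + s ) \frac{L}{gDb} . \label{master} \end{equation}

We estimate the terms on the right. Define $w, m \in \R^n$ by $w_i := t_i - D/n$ and $m_i := \mu_i - P(n)/n$. The entries of each of $u$, $w$ and $m$ sum to zero, and $|m|^2 = v$. Writing $W_0 := W ( D/n , \ldots , D/n )$, we have
\[ W(t) \ = \ W_0 + (g-1) |w|^2 + m \cdot w . \]
The same formula applies to the nondecreasing integer vector with sum $D$ whose entries differ by at most one. For that vector, the quadratic term is at most $(g-1)n/4$ and the linear term is nonpositive. Hence $W_{\min} \le W_0 + (g-1)n/4$.

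Next, $L \ge (g-1) x \ge (g-1) Db$, so $L / gDb \ge 1/2$. Its coefficient in (\ref{master}) is nonnegative by Corollary \ref{thetazero}, and by (\ref{Dsigma}) we have
\[ \nu_n + d + s \ = \ D - \sigma - e_n \ \ge \ \frac{D}{2} - \sigma - w_n + u_n . \]
Let $\epsilon \in \R^n$ be the last coordinate vector. Completing two squares, we deduce from (\ref{master}) that
\begin{align*} \frac{N}{b} \ & \ge \ |w|^2 + \left( m - \tfrac{1}{2} \epsilon \right) \cdot w + |u|^2 + \left( m + \tfrac{1}{2} \epsilon \right) \cdot u + \frac{D - 2\sigma - (g-1)n}{4} \\
 & \ge \ - \frac{v}{2} - \frac{1}{8} + \frac{D - 2\sigma - (g-1)n}{4} \ \ge \ \frac{n}{4} - \frac{1}{8} \ > \ 0 . \end{align*}

\smallskip
\noindent \textit{Case 2: $L < (g-1)x$.} After a base change, let $\overline{\cF}$, $\Gamma$ and $x_0$ be as in Lemma \ref{gap} (b). By (\ref{graphs}), the map $\varphi \colon B \to C$ with graph $\Gamma$ has degree $b$. We have $x = Db + x_0$ and $L = gD x_0$. As $D \ge g-1$, the inequality $L < (g-1)x$ implies that $x_0 < b$.

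The sheaf $\cT := \overline{\cF} / \cF$ is supported on $\Gamma$. Let $\cI$ be the ideal of $\Gamma$, and for $j \ge 0$ set $\cT_j := \cI^j \cT / \cI^{j+1} \cT$. This is a sheaf on $\Gamma \cong B$, and a quotient of $\overline{\cF}|_\Gamma \otimes \varphi^* K_C^j$. The ranks $\rho_j$ of the $\cT_j$ satisfy $n \ge \rho_0 \ge \rho_1 \ge \cdots$ and $\sum \rho_j = D$.

Now $\overline{\cF}|_\Gamma$ is a subsheaf of $\varphi^* E$ of degree $bP(n) - x_0$. By Lemma \ref{HN} (b), each of its rank $\rho$ quotients has degree at least $b ( P(n) - P(n - \rho) ) - x_0$. Since $\ch_2 ( \cT_j ) = \deg \cT_j - \frac{1}{2} \rho_j \Gamma^2$, we find
\[ \ch_2 ( \cT_j ) \ \ge \ b \left( P(n) - P(n - \rho_j) + (g-1)(2j+1) \rho_j \right) - x_0 . \]
When $\rho_j = 0$ we use instead that $\ch_2 ( \cT_j ) \ge 0$. Set $\lambda_i := \# \{ j : \rho_j > n - i \}$. Then $\lambda_1 \le \cdots \le \lambda_n$ and $\sum \lambda_i = D$, and summing over $j$ gives
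\[ \ch_2 ( \cT ) \ \ge \ b \, W(\lambda) - \lambda_n x_0 . \]
On a general fibre, $\overline{\cF}$ has slopes $\mu_1 , \ldots , \mu_n$ by Lemma \ref{HN} (a). So $\eta ( \overline{\cF} ) \ge \mu_n x_0$ by Lemma \ref{Bog}. As $\eta = \eta ( \overline{\cF} ) + \ch_2 ( \cT )$, it follows from (\ref{normalised}) and (\ref{Dsigma}) that
\[ N \ \ge \ b \left( W(\lambda) - W_{\min} \right) - h x_0 , \quad \hbox{where } h := \lambda_n - D + \sigma . \]

If $h \le 0$ we are done. Suppose $h > 0$. As $x_0 < b$, it suffices to show that $W(\lambda) - W_{\min} \ge h$. Since $\lambda_1 \le D - \lambda_n$, we have
\[ \lambda_n - \lambda_1 \ \ge \ D - 2 \sigma + 2h \ \ge \ 4 + 2v + 2h . \]
Also $\mu_1 - \mu_n \le \sqrt{2v} \le v + 1$. Thus moving one unit from $\lambda_n$ to $\lambda_1$ decreases $W(\lambda)$ by
\[ 2 (g-1) ( \lambda_n - \lambda_1 - 1 ) - ( \mu_1 - \mu_n ) \ > \ h . \]
This completes the proof. \end{proof}

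\subsection{The role of the Segre invariant}

In this subsection, $n = r$. For a line bundle $M$ on $C$, let $M^{[D]}$ be the bundle over $Q$ with fibre $H^0 ( C, (E/F) \otimes M )$ at $F$. Let $\kappa := \deg E - s$ be the least degree of a quotient line bundle of $E$.

\begin{corollary} Let $C$ be any curve of genus $g \ge 2$, and suppose that $D \ge rg + 2\sigma + 2v$. Then $\det M^{[D]}$ is nef if and only if $\deg M + \kappa \ge D + g - 1$. It is ample if and only if this inequality is strict. \end{corollary}

\begin{proof} As $d + s = D - \kappa$, the class of $\det M^{[D]}$ is
\[ \eta + ( \deg M - g + 1 ) x \ = \ N + c \, \theta + \frac{\deg M + \kappa - D - g + 1}{gD} \, ( L + \theta ) . \]
Since $W_{\min} \ge \mu_n D$, we have $gDc \ge D - \sigma > 0$. Now apply Theorem \ref{main} and Corollary \ref{reduction}. \end{proof}

\begin{remark} Let $E$ vary in a family of semistable bundles of fixed rank and degree, and let $D$ be large. The varieties $Q$ form a smooth family, along which $\theta$, $L$ and $W_{\min}$ are constant. By (\ref{DefN}), raising $s$ by one adds $L/gD$ to $N$. So $\Nef_\taut(Q)$ is constant on each stratum defined by $s_{r-1}(E)$, and shrinks strictly on passing to a more special stratum. \end{remark}

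\section{Quotients of the trivial bundle} \label{trivial}

In this final section, $E = \cO_C^{\oplus r}$ and $2 \le n \le r$. Then $s = \sigma = v = 0$ and $D = d$. Write $q := \lfloor d/n \rfloor$. We have $W_{\min} = (g-1) \omega$, where $\omega$ is the sum of the squares of the parts in the partition of $d$ into $n$ parts equal to $q$ or $q+1$. Thus
\[ N \ = \ \eta + dx - c \, \theta , \quad \hbox{where } c = \frac{(g-1) \omega + d^2}{g d^2} . \]
We use the torus action to improve on the bound $d \ge ng$ of Theorem \ref{main}.

\subsection{Split families}

Let $\Gamma_1 , \ldots , \Gamma_d$ be graphs of maps $B \to C$, not necessarily distinct, with classes $f + b_i f' + \gamma_i$. Let $I_1 \sqcup \cdots \sqcup I_n$ be a partition of $\{ 1 , \ldots , d \}$ into sets of sizes $d_1 \ge \cdots \ge d_n \ge 0$. We call
\[ \cF \ = \ \bigoplus_{a=1}^n \cO \Big( - \sum_{i \in I_a} \Gamma_i \Big) \ \subset \ \cO^{\oplus n} \ \subseteq \ E_B \]
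a \textsl{split family}. Write $x_a := \sum_{i \in I_a} b_i$ and $\delta_a := \sum_{i \in I_a} \gamma_i$. By (\ref{inters}), for a split family we have
\begin{equation} \theta \ = \ \Big\| \sum_a \delta_a \Big\|^2 \quad \hbox{and} \quad N \ = \ \sum_a \left( \| \delta_a \|^2 + (d - d_a) x_a \right) - c \, \theta . \label{Nsplit} \end{equation}

For $n = r$, the next lemma is a case of the nefness criterion of \cite{GS21}.

\begin{lemma} \label{torus} If $N \ge 0$ on all split families, then $N$ is nef. \end{lemma}

\begin{proof} The diagonal torus of $\mathrm{GL}_r$ acts on $Q$. By Borel's fixed point theorem applied to the Chow variety, any curve is numerically equivalent to an effective sum of invariant irreducible curves. An invariant curve which is not pointwise fixed is rational. It has $\theta = 0$, and so $N \ge 0$ by Corollary \ref{thetazero}. A fixed point of $Q$ is a direct sum of nonzero subsheaves of $n$ of the summands of $E$. Hence a pointwise fixed curve lies in a product of symmetric products of $C$. It becomes a split family after a finite base change and a permutation of the summands. \end{proof}

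\subsection{A question of Gangopadhyay and Sebastian}

\begin{theorem} \label{GSanswer} Suppose that $d \le n$ or that $n$ divides $d$. Then $N$ is nef. If also $d \ge \gon(C)$, then $\Nef_\taut(Q)$ is generated by $\theta$, $L$ and $N$. In particular, (\ref{GSbound}) is an equality for very general $C$ and all $n \ge d \ge \gon(C)$. \end{theorem}

\begin{proof} Consider a split family, and set $H(t) := gt / \left( (g-1) t + d \right)$. By (\ref{graphs}) and the Cauchy--Schwarz inequality, $\| \delta_a \|^2 \le g d_a x_a$. So if $d_a > 0$, the $a$th summand in (\ref{Nsplit}) is at least $\| \delta_a \|^2 / H(d_a)$. Applying Cauchy--Schwarz again,
\[ \theta \ \le \ \Big( \sum_a H(d_a) \Big) \cdot \sum_{d_a > 0} \frac{\| \delta_a \|^2}{H(d_a)} . \]
Thus $N \ge 0$ provided that $\sum_a H(d_a) \le 1/c$.

If $d \le n$, then $\omega = d$ and $1/c = d \cdot H(1)$. The required inequality holds since $H(t) \le t \cdot H(1)$ for all integers $t \ge 0$. If $n$ divides $d$, then $\omega = d^2/n$ and $1/c = n \cdot H(d/n)$, and it holds by concavity of $H$. By Lemma \ref{torus}, the class $N$ is nef, and Corollary \ref{reduction} gives the cone.

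Finally, if $d \le n = r$ then
\[ N \ = \ \cO_Q(1) + (d + g - 1) x - \frac{d+g-1}{gd} \, \theta \ = \ \cO_Q(1) + \frac{d+g-1}{gd} \, L . \]
The last statement now follows from Remark \ref{whole} (a). \end{proof}

\subsection{A bound independent of the rank}

When $d > n$ and $n$ does not divide $d$, the argument above falls short. We make up the difference with the second inequality in (\ref{graphs}).

\begin{theorem} \label{uniform} Let $E$ be trivial and $d \ge 4g$. Then for all $2 \le n \le r$, the cone $\Nef_\taut(Q)$ is generated by $\theta$, $L$ and $N$. \end{theorem}

\begin{proof} For $n \le 4$ this follows from Theorem \ref{main}, so assume $n \ge 5$. It suffices to show that $N \ge 0$ on a split family with $\theta > 0$. Set
\[ \bgamma := \frac{1}{d} \sum_i \gamma_i , \qquad \beta := \| \bgamma \|^2 = \frac{\theta}{d^2} , \qquad \xi_i := \gamma_i - \bgamma , \qquad t_a := \frac{\langle \delta_a , \bgamma \rangle}{\beta} . \]
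Then $\sum t_a = d$ and $\beta ( t_a - d_a ) = \sum_{i \in I_a} \langle \xi_i , \bgamma \rangle$. As $\| \gamma_i \|^2 = g b_i$, we have
\begin{equation} L \ = \ \sum_{i < j} \| \gamma_i - \gamma_j \|^2 \ = \ d \sum_i \| \xi_i \|^2 . \label{variance} \end{equation}
Let $R$ be the part of the first sum over pairs $i < j$ lying in different sets $I_a$. Expanding it first in terms of the $\gamma_i$ and then in terms of the $\xi_i$, we obtain
\[ R \ = \ \sum_a \left( \| \delta_a \|^2 + g (d - d_a) x_a \right) - \theta \ = \ \sum_a \Big( \| \delta_a - d_a \bgamma \|^2 + (d - d_a) \sum_{i \in I_a} \| \xi_i \|^2 \Big) . \]
By the first expression and (\ref{Nsplit}), we have $gN = (g-1) \left( \sum \| \delta_a \|^2 - \omega \beta \right) + R$. Now $\| \delta_a \|^2 \ge \beta t_a^2$ and $\| \delta_a - d_a \bgamma \|^2 \ge \beta ( t_a - d_a )^2$. Moreover, setting $\psi(t) := (t - q)(t - q - 1)$, we have $\sum t_a^2 - \omega = \sum \psi(t_a)$. Using the second expression for $R$, we conclude that
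\begin{equation} gN \ \ge \ \beta \sum_{a=1}^n \left( (g-1) \psi(t_a) + ( t_a - d_a )^2 \right) + ( d - d_1 ) \frac{L}{d} . \label{splitmaster} \end{equation}

Suppose firstly that $d - d_1 \ge 2g - 1$. For any integer $k$ we have $\psi(t) \ge - | t - k |$. Therefore $- \beta \sum \psi ( t_a ) \le \sum_i | \langle \xi_i , \bgamma \rangle |$. The numbers $\langle \xi_i , \bgamma \rangle$ sum to zero, so the right side is the sum of the positive parts of the numbers
\[ 2 \langle \xi_i , \bgamma \rangle \ = \ g b_i - \beta - \| \xi_i \|^2 \ \le \ g \left( b_i - \frac{x}{d} \right) + \frac{L}{d^2} . \]
As $x = \sum b_j$, it follows that
\[ - \beta \sum_a \psi ( t_a ) \ \le \ \frac{g}{d} \sum_{i < j} | b_i - b_j | + \frac{L}{d} . \]
By (\ref{graphs}), we have $(g-1) | b_i - b_j | \le \| \gamma_i - \gamma_j \|^2$, whether or not $\Gamma_i = \Gamma_j$. With (\ref{variance}), this yields $- (g-1) \beta \sum \psi(t_a) \le (2g-1) L/d$. So $N \ge 0$ by (\ref{splitmaster}).

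Suppose now that $d - d_1 \le 2g - 2$. We show that the sum in (\ref{splitmaster}) is positive. An empty $I_a$ has $t_a = 0$, and contributes nonnegatively. At most $2g - 2$ of the sets $I_2 , \ldots , I_n$ are nonempty, and each contributes at least $-(g-1)/4$. Minimising the first summand over $t_1$, we see that the sum is at least
\[ (g-1) \left( \frac{\left( d_1 - q - \frac{1}{2} \right)^2}{g} - \frac{2g-1}{4} \right) . \]
This is positive, since $d_1 - q - \frac{1}{2} \ge \frac{4}{5} d - 2g + \frac{3}{2} > g$. \end{proof}

We conclude by showing that the bound $4g$ cannot be replaced by the gonality, nor even by $g - 4$.

\begin{example} \label{failure} Suppose that $d = qn + 1$ with $q \ge 1$, and set $k := d - 1$. Take $B = C$, with diagonal $\Delta \subset C \times C$, and fix $p \in C$. For the split family
\[ \cF \ = \ \cO \left( - q \Delta - \{ p \} \times C \right) \oplus \cO ( - q \Delta )^{\oplus (n-1)} \]
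we have $x = k$ and $\theta = g k^2$ and $\eta = (g-1) n q^2 - q$. As $\omega = ( d^2 + n - 1 ) / n$, this gives
\[ N \ = \ \frac{(n-1) k}{n} \left( 1 - \frac{(g-1) k}{d^2} \right) . \]
If $d \le g - 3$, then $(g-1) k \ge (d+2)(d-1) > d^2$, so $N$ is not nef. In particular, for $n = 2$ the equality (\ref{cone}) fails for every odd $d$ with $3 \le d \le g - 3$. \end{example}

\end{document}
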